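\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fab}{\fa_{\bullet}}
\newcommand{\fbb}{\fb_{\bullet}}
\newcommand{\fcb}{\fc_{\bullet}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}

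\numberwithin{equation}{section}

\title[A midpoint inequality for the normalized volume]{A midpoint inequality and the minimizer of the normalized volume function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the normalized volume function of a klt singularity has exactly one minimizer up to rescaling, a theorem of Blum (existence) and Xu--Zhuang (uniqueness). Both assertions are deduced from one inequality for the normalized volumes of two valuations, which we prove using the Koll\'ar--Shokurov connectedness theorem and a count of lengths. The inequality also bounds the distance from any valuation to the minimizer.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ in this paper is algebraically closed of characteristic $0$. Let $x\in (X=\Spec(R),\Delta)$ be an $n$-dimensional klt singularity, with maximal ideal $\fm\subset R$. In \cite{Li18}, Chi Li attached to each real valuation $v$ centered at $x$ its \emph{normalized volume} $\hvol_{X,\Delta}(v)$. He showed that the infimum $\hvol(x,X,\Delta)$ of these numbers is positive, and conjectured that it is attained along exactly one ray of valuations.

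A minimizer was constructed in \cite{Blu18}, over uncountable fields, by a generic limit argument. A second construction, valid for any $k$ and based on the boundedness of complements, is given in \cite{Xu20}. Uniqueness was proved in \cite{LX18} under a finite generation hypothesis, and in general by Xu and Zhuang \cite{XZ21}, through a theory of K-semistable valuations. Blum, Liu and Qi \cite{BLQ24} later replaced that theory by a convexity theorem for multiplicities along geodesics of filtrations.

\subsection{Main Theorems}

Our purpose is to give a short proof of existence and uniqueness together.

\begin{thm}[\cite{Blu18,Xu20,XZ21}]\label{t-main}
For every klt singularity $x\in(X,\Delta)$, the function $\hvol_{X,\Delta}$ attains its infimum on $\Val_{X,x}$, and any two minimizers are positive multiples of each other.
\end{thm}

We measure the difference between two valuations $v,w\in\Val_{X,x}$ by
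\[
d(v,w):=\sup_{0\ne f\in\fm}\frac{|v(f)-w(f)|}{v(f)+w(f)}\in[0,1],
\]
which vanishes only when $v=w$. Theorem \ref{t-main} follows in a few lines from the next result.

\begin{thm}[Midpoint inequality]\label{t-midpoint}
If $v,w\in\Val_{X,x}$ satisfy $A_{X,\Delta}(v)=A_{X,\Delta}(w)=1$, then
\[
\hvol_{X,\Delta}(v)+\hvol_{X,\Delta}(w)\ \ge\ \big(2+d(v,w)^{n+1}\big)\cdot\hvol(x,X,\Delta).
\]
\end{thm}

It also shows that a valuation which almost minimizes is uniformly close to the minimizer.

\begin{cor}\label{c-stability}
Let $v_0$ be the minimizer with $A_{X,\Delta}(v_0)=1$. Every $v\in\Val_{X,x}$ with $A_{X,\Delta}(v)=1$ satisfies
\[
d(v,v_0)^{n+1}\le \frac{\hvol_{X,\Delta}(v)}{\hvol(x,X,\Delta)}-1.
\]
\end{cor}

\subsection{Outline of the proof}

We bound from both sides the multiplicity of the graded sequence of ideals
\[
\fc_m=\sum_{i=0}^m\fa_i(v)\cap\fa_{m-i}(w).
\]
This sequence was introduced in \cite{XZ21}. Up to scaling it is the midpoint of the geodesic used in \cite{BLQ24}, and the plan of comparing a lower bound coming from log canonical thresholds with an upper bound of convexity type is taken from the latter paper, which is the closest to ours. We simplify the proof of each bound, and we need no separate construction of a minimizer.

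The lower bound is proved in Section \ref{ss-lower}. It rests on the inequality $\lct(X,\Delta;\fc_{2m})\le 1/m$. This is a case of \cite[Theorem 3.11]{XZ21}, which is proved there with asymptotic multiplier ideals and Takagi's summation formula \cite{Tak06}, and is quoted in \cite{BLQ24}. We obtain it directly on a log resolution. The centers of $v$ and $w$ lie on a connected non-klt locus, and the divisor we need is found where two closed subsets covering this locus meet.

The upper bound is proved in Section \ref{ss-upper}. In \cite{BLQ24} the corresponding step uses a limit measure on $\bR^2$, and the case of equality is described through saturations of filtrations. We use a telescoping sum of lengths instead. The error term comes from multiplying by powers of one function on which $v$ and $w$ differ, a device borrowed from \cite[Proposition 2.7]{LX20} and \cite[Lemma 3.9]{XZ21}. Since the error term is explicit, there is no case of equality to analyze.

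In Section \ref{s-app} we use Theorem \ref{t-midpoint} the way the parallelogram law is used to find the nearest point of a closed convex set in a Hilbert space. Two minimizers must coincide, and a minimizing sequence must be Cauchy.

Apart from resolution of singularities and the basic properties of log discrepancies, we quote three results: the formula ``volume $=$ multiplicity'', Li's Izumi type inequality, and the connectedness theorem. They are stated in Section \ref{s-prelim}.

\section{Preliminaries}\label{s-prelim}

\noindent{\bf Notation and Conventions:} Our terminology for pairs is that of \cite{KM98}. In a klt singularity $x\in(X=\Spec(R),\Delta)$, the ring $(R,\fm)$ is the local ring of a closed point $x$ on a normal variety of dimension $n\ge1$, and $\Delta$ is an effective $\bQ$-divisor such that $(X,\Delta)$ is klt. (For real coefficients, see Remark \ref{r-real}.) We fix such a singularity from now on. The length of an $R$-module is denoted by $\ell$, and the Hilbert--Samuel multiplicity of an $\fm$-primary ideal $I$ by $e(I)=\lim_{p\to\infty} n!\,\ell(R/I^p)/p^n$.

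\subsection{Graded sequences of ideals}

A \emph{graded sequence of $\fm$-primary ideals} $\fab=(\fa_m)_{m\in\bN}$ consists of $\fa_0=R$ and $\fm$-primary ideals $\fa_m$ $(m\ge 1)$ such that $\fa_i\cdot\fa_j\subseteq\fa_{i+j}$.

\begin{thm}[{\cite[Theorem 3.8]{LM09}, \cite{Cut13}}]\label{t-volmult}
For such a sequence, the limits
\[
\mult(\fab):=\lim_{m\to\infty}\frac{\ell(R/\fa_m)}{m^n/n!}\qquad\text{and}\qquad\lim_{m\to\infty}\frac{e(\fa_m)}{m^n}
\]
exist, are finite, and are equal.
\end{thm}

For an integer $m$ we put $L(\fab;m)=\sum_{0\le j\le m}\ell(R/\fa_j)$, which is $0$ if $m<0$. Let $t\ge 0$, and let $k_m$ be integers with $k_m=tm+O(1)$. Summing the first limit above gives
\begin{equation}\label{e-sum}
\lim_{m\to\infty}\frac{L(\fab;k_m)}{m^{n+1}/(n+1)!}=t^{n+1}\cdot\mult(\fab).
\end{equation}

\subsection{The space of valuations}

\subsubsection{Valuations}

Let $\Val_{X,x}$ be the set of real valuations of $K(X)$ that are trivial on $k$, nonnegative on $R$ and positive on $\fm$, with the topology of pointwise convergence. For $v\in\Val_{X,x}$, a nonzero ideal $I\subseteq R$ and $\lambda\in\bR$, we write
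\[
v(I)=\min_{f\in I}v(f)\qquad\text{and}\qquad\fa_\lambda(v)=\{f\in R\mid v(f)\ge\lambda\}.
\]
Thus $\fa_\lambda(v)$ equals $R$ for $\lambda\le0$ and is $\fm$-primary for $\lambda>0$.

The log discrepancy $A=A_{X,\Delta}$ of prime divisors over $X$ is extended to valuations in \cite{JM12} and \cite[Theorem 3.1]{BdFFU15} by the formula
\begin{equation}\label{e-A}
A(v)=\sup_{(Y,D)}\ \sum_{E\subseteq D}v(E)\cdot A(E).
\end{equation}
Here $Y\to X$ is a log resolution, $D$ is a reduced simple normal crossing divisor containing the exceptional locus and the strict transform of $\Delta$, and $E$ runs over the components of $D$. The number $v(E)\ge 0$ is the value of $v$ on a local equation of $E$ at the center $c_Y(v)$ of $v$ on $Y$, so it is positive exactly when $c_Y(v)\in E$. The function $A\colon\Val_{X,x}\to(0,+\infty]$ is homogeneous of degree one and lower semicontinuous.

\subsubsection{Local volumes}

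\begin{defn}[\cite{ELS03,Li18}]
The \emph{volume} of $v\in\Val_{X,x}$ is $\vol(v)=\mult(\fab(v))$. Its \emph{normalized volume} $\hvol(v)=\hvol_{X,\Delta}(v)$ is $A(v)^n\cdot\vol(v)$ if $A(v)<+\infty$, and is $+\infty$ otherwise. We set
\[
V=\hvol(x,X,\Delta):=\inf_{v\in\Val_{X,x}}\hvol(v).
\]
\end{defn}

Rescaling $v$ does not change $\hvol(v)$. Divisorial valuations show that $V<+\infty$.

\begin{thm}[{\cite[Theorem 3.1]{Li18}; for pairs, \cite[Lemma 2.14]{HLQ23}}]\label{t-positive}
There is a constant $C>0$ such that $v(f)\le C\cdot A(v)\cdot\max\{j\mid f\in\fm^j\}$ for all $v\in\Val_{X,x}$ and $0\ne f\in\fm$. Consequently $V\ge e(\fm)/C^n>0$.
\end{thm}

\subsection{Non-klt loci}

We use the connectedness theorem of Koll\'ar and Shokurov in the following form.

\begin{thm}[{\cite[Theorem 5.48]{KM98}}]\label{t-connected}
Let $\pi\colon Y\to X$ be a proper birational morphism with $Y$ smooth and $X$ normal. Let $B$ be a $\bQ$-divisor on $Y$ with simple normal crossing support, such that $\pi_*B$ is effective and $-(K_Y+B)$ is $\pi$-nef. Then the union of the components of $B$ with coefficient at least $1$ is connected in a neighborhood of any fiber of $\pi$.
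\end{thm}

Let $I$ be an $\fm$-primary ideal, let $c>0$ be rational, and let $\pi\colon Y\to X$ be a log resolution of $(X,\Delta)$ and $I$. We define
\[
N_Y(I,c):=\bigcup\big\{E\subset Y\text{ a prime divisor}\ \big|\ A(E)\le c\cdot\ord_E(I)\big\}.
\]
Since $(X,\Delta)$ is klt, each of these divisors has $\ord_E(I)>0$. So the union is finite, and $N_Y(I,c)$ is a closed subset of $\pi^{-1}(x)$.

\begin{lem}\label{l-nklt}
The set $N_Y(I,c)$ is connected (possibly empty). It contains $c_Y(v)$ for every $v\in\Val_{X,x}$ with $A(v)\le c\cdot v(I)$.
\end{lem}

\begin{proof}
Write $I\cdot\cO_Y=\cO_Y(-F)$ and $K_Y+B=\pi^*(K_X+\Delta)+cF$. Then $\pi_*B\ge\Delta\ge0$, and $-(K_Y+B)$ is $\pi$-nef because $-F$ is. The coefficient of $E$ in $B$ is $1-A(E)+c\cdot\ord_E(I)$. The first assertion is therefore Theorem \ref{t-connected} for the fiber over $x$.

For the second, \eqref{e-A} gives
\[
\sum_{E\subseteq F}v(E)\cdot A(E)\le A(v)\le c\cdot v(I)=\sum_{E\subseteq F}v(E)\cdot c\cdot\ord_E(I).
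\]
As $v(I)>0$, the weights $v(E)$ are not all zero. Hence some $E$ with $v(E)>0$ satisfies $A(E)\le c\cdot\ord_E(I)$.
\end{proof}

\begin{rem}\label{r-real}
The rationality of $\Delta$ is used only to apply Theorem \ref{t-connected}. If $\Delta$ is an $\bR$-divisor, first increase $c$ slightly, so that $N_Y(I,c)$ is unchanged and $A(E)\ne c\cdot\ord_E(I)$ for all $E$. Then replace $\Delta$ by a sufficiently close klt $\bQ$-boundary with the same support, which again leaves $N_Y(I,c)$ unchanged. So Lemma \ref{l-nklt}, and with it all our results, hold for real coefficients too.
\end{rem}

\section{The midpoint of two valuations}

In this section we prove the two bounds described in the introduction. Fix $v,w\in\Val_{X,x}$ and set
\[
\fa_\lambda=\fa_\lambda(v),\qquad\fb_\lambda=\fa_\lambda(w),\qquad\fc_m=\sum_{i=0}^m\fa_i\cap\fb_{m-i}.
\]
Because $(\fa_i\cap\fb_j)\cdot(\fa_{i'}\cap\fb_{j'})\subseteq\fa_{i+i'}\cap\fb_{j+j'}$, the ideals $\fc_m$ form a graded sequence of $\fm$-primary ideals.

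\subsection{A lower bound for the multiplicity}\label{ss-lower}

\begin{prop}\label{p-lower}
If $A(v)=A(w)=1$, then $2^n\cdot\mult(\fcb)\ge V$.
\end{prop}

The main point is the following bound on the log canonical threshold of $\fc_{2m}$.

\begin{lem}\label{l-divisor}
If $A(v)=A(w)=1$, then for every integer $m\ge1$ there is a prime divisor $E$ over $X$ with center $x$ such that $\ord_E(\fc_{2m})\ge m\cdot A(E)$.
\end{lem}

\begin{proof}
For $-m\le i\le m$ let $I_i=\fa_{m+i}\cap\fb_{m-i}$. Then $\fc_{2m}=P+Q$, where
\[
P=\sum_{i=0}^mI_i\subseteq\fa_m\qquad\text{and}\qquad Q=\sum_{j=0}^mI_{-j}\subseteq\fb_m.
\]
Let $r=(2m)!$ and $J=\fa_{rm}\cap\fb_{rm}$. Take a common log resolution $Y$ of $(X,\Delta)$ and the $\fm$-primary ideals $P$, $Q$, $P+Q$ and $J$, and put
\[
Z_P=N_Y\big(P,\tfrac1m\big),\qquad Z_Q=N_Y\big(Q,\tfrac1m\big),\qquad Z=N_Y\big(J,\tfrac1{rm}\big).
\]

We claim that $Z\subseteq Z_P\cup Z_Q$. Let $E$ be a component of $Z$. Choose $0\le i,j\le m$ with $\ord_E(P)=\ord_E(I_i)$ and $\ord_E(Q)=\ord_E(I_{-j})$. Since $i+j$ is zero or divides $r$, there are integers $p,q\ge0$ with $p+q=r$ and $pi=qj$. They satisfy
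\[
p(m+i)+q(m-j)=rm=p(m-i)+q(m+j),
\]
so $I_i^p\cdot I_{-j}^q\subseteq J$. It follows that
\[
rm\cdot A(E)\le\ord_E(J)\le p\cdot\ord_E(P)+q\cdot\ord_E(Q).
\]
Thus one of $\ord_E(P)$ and $\ord_E(Q)$ is at least $m\cdot A(E)$, which proves the claim.

By Lemma \ref{l-nklt}, the set $Z$ is connected, $c_Y(v)\in Z\cap Z_P$, and $c_Y(w)\in Z\cap Z_Q$. Two nonempty closed subsets that cover a connected space must meet, so there is a point $y\in Z_P\cap Z_Q$. The ideal $\fc_{2m}\cO_{Y,y}=P\cO_{Y,y}+Q\cO_{Y,y}$ is principal, so by Nakayama's lemma it equals one of the two summands. By symmetry we may assume that it is $P\cO_{Y,y}$. A component $E$ of $Z_P$ through $y$ then has $\ord_E(\fc_{2m})=\ord_E(P)\ge m\cdot A(E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-lower}]
We argue as in \cite[Theorem 27]{Liu18}. Let $E$ be given by Lemma \ref{l-divisor}, and let $s=\ord_E(\fc_{2m})$. For every $p\ge1$ we have $\fc_{2m}^p\subseteq\fa_{ps}(\ord_E)$, hence
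\[
e(\fc_{2m})\ge s^n\cdot\vol(\ord_E)\ge m^n\cdot\hvol(\ord_E)\ge m^n\cdot V.
\]
Now divide by $(2m)^n$ and apply Theorem \ref{t-volmult}.
\end{proof}

\subsection{An upper bound for the multiplicity}\label{ss-upper}

Log discrepancies play no role in this subsection.

\begin{prop}\label{p-upper}
Let $0\ne f\in\fm$ satisfy $v(f)\le w(f)$, and let $\rho=\frac{w(f)-v(f)}{w(f)+v(f)}$. Then
\[
2^{n+1}\cdot\mult(\fcb)\le(1-\rho^{n+1})\cdot\vol(v)+\vol(w).
\]
\end{prop}

As in the proof of \cite[Lemma 3.13]{XZ21}, we work with a sum of colengths instead of a single one.

\begin{lem}\label{l-length}
For every $m\in\bN$ we have
\[
L(\fcb;m-1)\le\sum_{i=0}^m\ell\big(R/(\fa_i+\fb_{m-i})\big).
\]
\end{lem}

\begin{proof}
Let $M_m=\bigoplus_{i=0}^mR/(\fa_i+\fb_{m-i})$, and consider the maps
\[
R\xrightarrow{\ \iota\ }M_{m+1}\xrightarrow{\ \partial\ }M_m,\qquad \iota(g)=(g,\dots,g),\quad\partial(g_0,\dots,g_{m+1})=(g_i-g_{i+1})_{0\le i\le m}.
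\]
The map $\partial$ is well defined because $\fab$ and $\fbb$ are decreasing. It is surjective, and $\partial\circ\iota=0$.

Suppose that $\iota(g)=0$. For $0\le i\le m+1$ write $g=a_i+b_i$ with $a_i\in\fa_i$ and $b_i\in\fb_{m+1-i}$. Since $\fa_0=\fb_0=R$, we may take $a_0=g$ and $a_{m+1}=0$. Then
\[
a_i-a_{i+1}=b_{i+1}-b_i\in\fa_i\cap\fb_{m-i}\qquad(0\le i\le m),
\]
and these elements add up to $g$. So $\ker\iota\subseteq\fc_m$, and
\[
\ell(R/\fc_m)\le\ell(\iota(R))\le\ell(\ker\partial)=\ell(M_{m+1})-\ell(M_m).
\]
As $M_0=0$, the lemma follows by summation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-upper}]
For $m\ge1$ let $h=f^p$, where $p=\big\lceil\frac{2m}{v(f)+w(f)}\big\rceil$, and let $s=\lceil v(h)\rceil$. Then
\[
v(h)+w(h)\ge2m\qquad\text{and}\qquad m-s=\rho m+O(1).
\]
We apply Lemma \ref{l-length} with $2m$ in place of $m$, and estimate each term on the right.

First let $0\le i\le m$. Either $v(h)\ge i$ or $w(h)\ge2m-i$, so $h\in\fa_i+\fb_{2m-i}$. Since $v$ is a valuation, multiplication by $h$ identifies $R/\fa_{i-v(h)}$ with $(\fa_i+hR)/\fa_i$. Using $\fa_{i-v(h)}\subseteq\fa_{i-s}$, we get
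\[
\ell\big(R/(\fa_i+\fb_{2m-i})\big)\le\ell\big(R/(\fa_i+hR)\big)\le\ell(R/\fa_i)-\ell(R/\fa_{i-s}).
\]
For $m<i\le2m$ we simply bound the term by $\ell(R/\fb_{2m-i})$. Altogether,
\[
L(\fcb;2m-1)\le L(\fab;m)-L(\fab;m-s)+L(\fbb;m-1).
\]
Divide by $m^{n+1}/(n+1)!$ and let $m\to\infty$. By \eqref{e-sum}, the result is the stated inequality.
\end{proof}

\section{Applications}\label{s-app}

The statements of the introduction now follow by comparing the two bounds.

\begin{proof}[Proof of Theorem \ref{t-midpoint}]
Here $\hvol(v)=\vol(v)$ and $\hvol(w)=\vol(w)$. Let $0\ne f\in\fm$ and $\rho=\frac{|v(f)-w(f)|}{v(f)+w(f)}$. Exchanging $v$ and $w$ if necessary, we may assume that $v(f)\le w(f)$. Propositions \ref{p-lower} and \ref{p-upper}, together with $\vol(v)\ge V$, give
\[
2V\le2^{n+1}\cdot\mult(\fcb)\le\vol(v)+\vol(w)-\rho^{n+1}\cdot V.
\]
It remains to take the supremum over $f$.
\end{proof}

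\begin{proof}[Proof of Theorem \ref{t-main}]
Recall that $0<V<+\infty$, the first inequality being Theorem \ref{t-positive}.

\emph{Uniqueness.} Two minimizers $v$ and $w$ have finite log discrepancy, so we can rescale them to have $A(v)=A(w)=1$. Theorem \ref{t-midpoint} then reads $2V\ge(2+d(v,w)^{n+1})\cdot V$. Hence $d(v,w)=0$, that is, $v=w$.

\emph{Existence.} Choose $v_j\in\Val_{X,x}$ $(j\ge1)$ with $A(v_j)=1$ and $\vol(v_j)\to V$. By Theorem \ref{t-midpoint}, we have $d(v_i,v_j)\to0$ as $i,j\to\infty$. So for each $C>1$ there is an index $j_C$ such that
\begin{equation}\label{e-cauchy}
v_j(f)\le C\cdot v_i(f)\qquad\text{for all }0\ne f\in\fm\text{ and all }i,j\ge j_C.
\end{equation}
In particular, for $0\ne f\in\fm$ the sequence $\log v_j(f)$ is Cauchy, and $v_j(f)$ has a finite positive limit. All the $v_j$ vanish on units of $R$, so they converge pointwise on $K(X)^*$. The axioms of a valuation pass to the limit $v_0$, and $v_0$ is positive on $\fm$. Thus $v_0\in\Val_{X,x}$, and $A(v_0)\le1$ by lower semicontinuity.

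Letting $i\to\infty$ in \eqref{e-cauchy} shows that $\fa_{Cm}(v_j)\subseteq\fa_m(v_0)$ for all $m$ and all $j\ge j_C$. Therefore $\vol(v_0)\le C^n\cdot\vol(v_j)$. Letting $j\to\infty$ and then $C\to1$, we obtain $\hvol(v_0)\le\vol(v_0)\le V$. So $v_0$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-stability}]
Take $w=v_0$ in Theorem \ref{t-midpoint} and divide by $V$.
\end{proof}

\end{document}
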